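\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\mon{mon}
\DeclareMathOperator\coker{coker}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ee{\mathbf{e}}
\newcommand\oo{\mathfrak{o}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Exact solution of the Ising model on a triangle with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove a product formula for the partition function of the Ising model on an equilateral triangle in the triangular lattice, with free boundary on all three sides, for every size and every temperature. Apart from an elementary prefactor, it is built from the Houtappel factors
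\[1+v+v^2-v\bigl(\cos\theta+\cos\varphi+\cos(\theta+\varphi)\bigr),\]
where $e^{i\theta}$ and $e^{i\varphi}$ run over the roots of $z^{n+2}(z-v)+\xi(1-vz)$ and $\xi^3=1$. Earlier product formulas for the two-dimensional Ising model require a periodic direction. We deduce a product over roots of unity at the critical point, asymptotics up to a factor $1+o(1)$ at every positive temperature, and an exact count of the ground states of the antiferromagnet. The proof extends the reflection method recently used by Yan for lozenge tilings to a boundary that is not a mirror, by carrying out the reflections on the spectral curve.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Ising partition function of a finite graph $G$ is
\[\mathcal{Z}(G;K)=\sum_{\sigma:V(G)\to\{\pm1\}}\exp\Bigl(K\sum_{pq\in E(G)}\sigma(p)\sigma(q)\Bigr).\]
It enumerates the $2$-colourings of $G$ by their number of monochromatic edges. For planar $G$ it is a weighted count of perfect matchings, and its study has long been tied to the enumeration of tilings.

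Onsager~\cite{O} found its growth rate for the square lattice in 1944, and Houtappel~\cite{Ho} and Wannier~\cite{W} did so for the triangular lattice in 1950. For finite lattices, there are formulas consisting of one product or a few products on the torus~\cite{Kau}, on the cylinder~\cite{MW,BK,LW}, and on the M\"obius strip and the Klein bottle~\cite{LuWu}. All of these use a periodic direction. Domino tilings of a plain rectangle are also counted by a product~\cite{Kas,TF}, but for the Ising model, free edges that meet at corners are a well-known obstacle; see the introduction of~\cite{WIG}. The main advance was made in 2017, when Baxter~\cite{B1} and Hucht~\cite{Hu} expressed the partition function of the free rectangle through a determinant whose order grows with the rectangle. We know of no product formula for regions that grow in both directions and have a completely free boundary.

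Our starting point is a recent result on tilings. Answering a question of Ciucu and Krattenthaler~\cite{CK}, Yan~\cite{Y} proved that a certain triangle with zigzag sides has
\begin{equation}\label{eq:yan}
\prod_{\substack{1\leq a<b\leq 3n+2\\(a,b)\neq(n+1,2n+2)}}|1+\zeta^a+\zeta^b|^{1/3}
\end{equation}
lozenge tilings, where $\zeta=e^{2\pi i/(3n+3)}$. As recorded in~\cite{Y}, this was found independently by Elkies and proved by Kuperberg. The proof relies on the sides of the region being mirrors for the adjacency matrix. A free Ising boundary is not a mirror, but we show that on an equilateral triangle a product formula exists all the same.

Let $V_n=\{p\in\mathbb{Z}_{\geq0}^3:p_1+p_2+p_3=n\}$, and let $\ee_1,\ee_2,\ee_3$ be the standard basis of $\mathbb{Z}^3$. The triangular grid $\Delta_n$ of side $n$ has vertex set $V_n$, and is the edge-disjoint union of its \emph{upward faces}, which are the triangles $\{t+\ee_1,t+\ee_2,t+\ee_3\}$ with $t\in V_{n-1}$. Let $\mon(\sigma)$ be the number of monochromatic upward faces. Such a face has weight $e^{3K}$ and any other upward face has weight $e^{-K}$, so
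\[\mathcal{Z}(\Delta_n;K)=e^{-Kn(n+1)/2}Z_n(v),\qquad\text{where}\quad Z_n(v)=\sum_\sigma(1+2v)^{\mon(\sigma)},\quad v=\frac{e^{4K}-1}{2}.\]
The ferromagnet is the range $v>0$, with critical point $v=1$. The antiferromagnet is the range $-1/2<v<0$, and $Z_n(-1/2)$ is its number of ground states. Table~\ref{table:1} gives the first values.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{c||c|c|c}
$n$ & $Z_n(v)$ & $Z_n(1)$ & $Z_n(-1/2)$\\\hline
1 & $4(v+2)$ & 12 & 6\\
2 & $16(v+1)(v^2+2v+4)$ & 224 & 26\\
3 & $64(v^2+2v+2)(2v^4+5v^3+10v^2+16v+8)$ & 13120 & 160
\end{tabular}
\caption{The partition function for $1\leq n\leq3$.}\label{table:1}
\end{table}

Our main result evaluates $Z_n(v)$ in terms of
\[P(z,w)=(1+v)^2-\frac v2(1+z)(1+w)\Bigl(1+\frac1{zw}\Bigr).\]
Note that $P(e^{i\theta},e^{i\varphi})=1+v+v^2-v(\cos\theta+\cos\varphi+\cos(\theta+\varphi))$, the expression that appears in Houtappel's free energy.

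\begin{theorem}\label{thm:main}
Let $n$ be a positive integer. For each cube root of unity $\xi$, let $\alpha_1,\ldots,\alpha_{n+3}$ be the roots of
\[Q_\xi(z)=z^{n+2}(z-v)+\xi(1-vz).\]
Then, as rational functions of $v$,
\[Z_n(v)^6=2^{3(n+1)(n+2)}\,\frac{(1-v)^5(1+2v)^2(1+v/2)^2}{(1+v)^{3n}}\prod_{\xi^3=1}\frac{\prod_{i<j}P(\alpha_i,\alpha_j)}{\prod_{i}P(\alpha_i,\alpha_i)}.\]
\end{theorem}

For $-1/2<v<1$, every factor is positive, and the $\alpha_i$ are the points $e^{i\theta}$ that satisfy
\[(n+3)\theta+2\arctan\frac{v\sin\theta}{1-v\cos\theta}\equiv\pi+\arg\xi\pmod{2\pi}.\]
Thus the free boundary enters the product through a phase shift in the quantisation of the momenta. In Section~\ref{sec:cons} we draw the following consequences. Here
\[m=\int_0^{2\pi}\!\!\int_0^{2\pi}\log\bigl(6-2\cos\theta-2\cos\varphi-2\cos(\theta+\varphi)\bigr)\frac{\mathrm{d}\theta\,\mathrm{d}\varphi}{4\pi^2}=\frac{15\sqrt3}{4\pi}L(2,\chi_{-3})\approx1.61533\]
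is the spanning tree constant of the triangular lattice; see~\cite{SW}.

\begin{theorem}\label{thm:cons}
Write $N=n+2$.
\begin{enumerate}[label=\textup{\alph*)}]
\item\label{c1} At the critical point,
\[Z_n(1)^2=N\,2^{N(N-1)/2}\prod_{\substack{a,b\geq1\\a+b<N}}\Bigl(6-2\cos\frac{2\pi(2a+b)}{3N}-2\cos\frac{2\pi(a+2b)}{3N}-2\cos\frac{2\pi(a-b)}{3N}\Bigr).\]
\item\label{c2} As $n\to\infty$,
\[Z_n(1)\sim C\,N^{1/6}\,2^{N(N-1)/4}\,e^{mN^2/4}\,(2+\sqrt3)^{-3N/4},\qquad C=\frac{3^{13/24}\,\Gamma(1/3)^{1/2}}{2^{1/6}\,\pi^{1/3}}.\]
\item\label{c3} Fix a real $v>-1/2$ with $v\neq1$. On the circle $z=e^{i\theta}$, let
\[\mathrm{d}\mu(z)=\Bigl(N+\frac{1-v^2}{1-2v\cos\theta+v^2}\Bigr)\frac{\mathrm{d}\theta}{2\pi}.\]
Then, for some $c>0$,
\[\log\frac{Z_n(v)}{2^{|V_n|}}=\frac14\iint\log P(z,w)\,\mathrm{d}\mu(z)\,\mathrm{d}\mu(w)-\frac34\int\log P(z,z)\,\mathrm{d}\mu(z)+\frac16\log C_n+O(e^{-cn}),\]
where
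\[C_n=(1+2v)^2(1+v/2)^2\cdot\begin{cases}(1-v)^5(1+v)^{-3n}&\text{if }v<1,\\2^{-6n}v^{3n+21}(1+v)^{3n-6}(v-1)^{-13}&\text{if }v>1.\end{cases}\]
\end{enumerate}
\end{theorem}

Part~\ref{c1} is related to a theorem of de Tili\`ere~\cite{dT}, which writes the square of a critical partition function as a sum over spanning trees with special boundary weights. The exponent $1/6$ in~\ref{c2} is the one predicted by Cardy and Peschel~\cite{CP}. Wu, Izmailian and Guo~\cite[Table I]{WIG} fitted the critical surface free energy and the constant term for the triangle numerically. In their notation, \ref{c2} gives
\[f_{\mathrm{surf}}=\frac{m+\log3-3\log(2+\sqrt3)}{12}\approx-0.103078,\qquad f_2=\frac{m-3\log(2+\sqrt3)}4+\log C\approx0.006805,\]
in agreement with their values. The main term in~\ref{c3} is a quadratic polynomial in $n$, whose coefficients give the bulk, surface and corner free energies. For $v>1$, infinite products for the corner and surface terms were conjectured by Vernier and Jacobsen~\cite{VJ} and Baxter~\cite{B2}. We have not converted our integrals into that form.

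We record two further consequences. In a ground state of the antiferromagnet, each upward face has exactly one monochromatic edge, and each downward face has one or three. Erasing these edges leaves a tiling of the triangle by lozenges, which may stick out halfway across the boundary, and upward triangles of side $2$. Each such tiling arises from exactly two ground states. We obtain a free boundary counterpart of~\eqref{eq:yan}.

\begin{corollary}\label{cor:ground}
For each cube root of unity $\xi$, let $\alpha_1,\ldots,\alpha_{n+3}$ be the roots of $z^{n+2}(2z+1)+\xi(z+2)$. The number of ground states of the Ising antiferromagnet on $\Delta_n$ is
\[Z_n(-1/2)=\frac{2^{(n+3)/2}}{\sqrt3\,(n+3)^{2/3}}\prod_{\xi^3=1}\prod_{i<j}|1+\alpha_i+\alpha_i\alpha_j|^{1/3}.\]
\end{corollary}

Next, let $\mathcal{H}_n$ be the triangular piece of the hexagonal lattice obtained by joining the centre of each upward face of $\Delta_n$ to its three corners. Call a set $F$ of edges \emph{even} if every vertex meets an even number of them, and let $W_n(s)=\sum_Fs^{|F|/2}$, summed over the even edge sets of $\mathcal{H}_n$. By Lemma~\ref{lemma:loop} below, Theorem~\ref{thm:main} evaluates $W_n$. The graph $\mathcal{H}_n$ is also the adjacency graph of the bounded faces of $\Delta_{n+1}$, so the usual high and low temperature expansions give the following.

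\begin{corollary}\label{cor:other}
The Ising partition functions of $\mathcal{H}_n$ with free boundary, and of $\Delta_{n+1}$ with all boundary spins equal to $+1$, are respectively
\[2^{(n+1)^2}(\cosh K)^{3n(n+1)/2}\,W_n(\tanh^2K)\qquad\text{and}\qquad e^{3K(n+1)(n+2)/2}\,W_n(e^{-4K}).\]
Here $W_n(s)=2^{-|V_n|}(1-s)^{|V_{n-1}|}Z_n\bigl(2s/(1-s)\bigr)$ is given by the product in Theorem~\ref{thm:main}.
\end{corollary}

Our proof uses the threefold symmetry throughout. We do not know whether there is a similar formula when the three edge directions have different couplings.

\section{Main Result}
This section is devoted to Theorem~\ref{thm:main}. We first reduce it to a determinant and outline the argument.

\subsection{Proof sketch}\label{sec:sketch}
Throughout, $s=v/(v+2)$, $\omega=e^{2\pi i/3}$, and the index $r$ is read modulo $3$. The first lemma is the star--triangle transformation.

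\begin{lemma}\label{lemma:loop}
We have $Z_n(v)=2^{|V_n|}(1+v/2)^{|V_{n-1}|}W_n(s)$.
\end{lemma}
\begin{proof}
An upward face with spins $\sigma_1,\sigma_2,\sigma_3$ has weight $(1+v/2)(1+s(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1))$. Expand the product over all upward faces. Each term selects zero or two edges of $\mathcal{H}_n$ at each face centre, and it survives the sum over $\sigma$ exactly when the selected set is even.
\end{proof}

Even edge sets are counted by the Kac--Ward formula~\cite{KW}; see~\cite{Lis} for a proof.

\begin{lemma}[Kac--Ward formula]\label{lemma:KW}
Let $G$ be a finite graph embedded in the plane with straight edges, and let $y\in\C$. Define a matrix $T$, indexed by the directed edges, as follows. If $e'$ starts where $e$ ends and is not the reverse of $e$, then $T(e,e')=y\exp(i\theta/2)$, where $\theta\in(-\pi,\pi)$ is the turning angle from $e$ to $e'$. Otherwise $T(e,e')=0$. Then $\det(I-T)=\bigl(\sum_{F\textup{ even}}y^{|F|}\bigr)^2$.
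\end{lemma}

For a function $u$ on the edges of $\mathcal{H}_n$, write $u_r(p)$ for its value on the edge from $p\in V_n$ to the face $p-\ee_r$, and put $u_r(p)=0$ if $p_r=0$. Define operators $A$ and $B$ on such functions by
\[(Au)_r(t+\ee_r)=u_{r+1}(t+\ee_{r+1})-u_{r-1}(t+\ee_{r-1}),\qquad (Bu)_r(p)=u_{r+1}(p)-u_{r-1}(p)\quad(p_r\geq1).\]

\begin{corollary}\label{cor:det}
We have $W_n(s)^2=\det(I+sAB)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:KW} with $y^2=s$. All turning angles are $\pm\pi/3$. Regard the direction of each directed edge as a unit complex number, and conjugate $T$ by the diagonal matrix of these numbers. This replaces $y\exp(i\theta/2)$ by $y\exp(3i\theta/2)=\pm iy$. The labels $r=1,2,3$ occur in the same cyclic order around the vertices of both bipartition classes. Hence the conjugated matrix is $\pm iy\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$, and the result follows.
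\end{proof}

In~\cite{Y}, following Kenyon, Propp and Wilson~\cite{KPW}, the matrix is diagonalised by alternating sums of six plane waves. In our setting, a wave that reflects off a side is multiplied by an amplitude that depends on its momentum and on $v$. Sums of six waves with such amplitudes are familiar from the Robin problem on the equilateral triangle~\cite{McC} and from the Bethe ansatz on Weyl alcoves~\cite{EOS}. We do not diagonalise. We fix a complex number $v_0$, and compute the order to which the determinant vanishes at $v_0$.

The plane waves that solve $(I+sAB)u=0$ away from the boundary are parametrised by the cubic curve $P(z_1,z_2)=0$. Put $z_3=1/(z_1z_2)$. Reflection in the $r$-th side fixes $z_r$ and swaps the other two coordinates. So the three reflections generate the symmetric group $\mathfrak{S}_3$, which plays the role of the group of a walk in~\cite{FIM}. The key fact is that the boundary conditions on an orbit of six waves are consistent precisely when $z_1,z_2,z_3$ are all roots of the same polynomial $Q_\xi$. Moreover, if two of them are roots, then so is the third. Each such triple therefore makes three of the factors $P(\alpha_i,\alpha_j)$ vanish. Together with the square in Corollary~\ref{cor:det}, this accounts for the sixth power.

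We must also show that these waves produce every zero with the right multiplicity. For this we work over power series in $v-v_0$, and reduce the question to the vanishing of the cohomology of $\mathcal{O}(-1)$ on the projective line. The argument applies to all but five values of $v_0$. The remaining ones give the prefactor in Theorem~\ref{thm:main}, and are handled by elementary limits.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\medskip
\textbf{I. Setup and reduction to a cokernel}

Let
\[\Pi_\xi=\frac{\prod_{i<j}P(\alpha_i,\alpha_j)}{\prod_iP(\alpha_i,\alpha_i)},\qquad\Pi=\prod_{\xi^3=1}\Pi_\xi.\]
The polynomial $Q_\xi$ is monic with constant term $\xi$, so the numerator and the denominator of $\Pi_\xi$ are polynomials in $v$. Both equal $1$ at $v=0$. Put
\[f(z)=1-vz,\qquad g(z)=z^{n+2}(v-z),\qquad H=g/f,\]
so that $Q_\xi=\xi f-g$.

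Fix $v_0\in\C\setminus\{0,1,-1,-2,-1/2\}$. Let $\oo=\C[[v-v_0]]$, let $\ord$ be the order of vanishing at $v_0$, and let $\dim$ be the dimension over $\C$. In Steps I--V we prove that
\begin{equation}\label{eq:goal}
6\ord Z_n=\ord\Pi.
\end{equation}
Note that $s$, $1-s$, $1+s$ and $1-3s$ are units of $\oo$. By the Smith normal form, a square matrix $X$ over $\oo$ with $\det X\neq0$ satisfies $\ord\det X=\dim\coker X$.

For $t\in V_{n-1}$, the definitions of $A$ and $B$ give
\[((I+sAB)u)_1(t+\ee_1)=u_1(t+\ee_1)+s(u_3-u_1)(t+\ee_2)-s(u_1-u_2)(t+\ee_3),\]
together with the cyclic shifts of this identity. Encode the shift by $\ee_r$ as a variable $x_r$. The three right-hand sides then become the rows of
\[M=\begin{pmatrix}x_1-s(x_2+x_3)&sx_3&sx_2\\sx_3&x_2-s(x_3+x_1)&sx_1\\sx_2&sx_1&x_3-s(x_1+x_2)\end{pmatrix}.\]
Let $L$ be the graded $\oo[x_1,x_2,x_3]$-module with generators $h=(h_1,h_2,h_3)^T$ in degree $0$ and relations $Mh=0$. Its part $L_n$ of degree $n$ is spanned by the elements $x^ph_r$ with $p\in V_n$, subject to the relations $x^t(Mh)_r=0$ with $t\in V_{n-1}$. After deleting the $x^ph_r$ with $p_r=0$, these relations are exactly the rows of $I+sAB$. Since $W_n(0)=1$, Lemma~\ref{lemma:loop} and Corollary~\ref{cor:det} give
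\begin{equation}\label{eq:coker}
2\ord Z_n=\dim\bigl(L_n/\langle x^ph_r:p_r=0\rangle\bigr)<\infty,
\end{equation}
where the brackets denote the span over $\oo$.

\medskip
\textbf{II. The spectral curve}

Expanding the determinant gives $\det M=s(1-s)D$, where
\[D=\kappa x_1x_2x_3-(x_1+x_2)(x_2+x_3)(x_3+x_1),\qquad\kappa=\frac{(1+s)^2}{s(1-s)}=\frac{2(1+v)^2}v.\]
Our choice of $v_0$ ensures that $\kappa(v_0)\notin\{0,8,-1\}$. Let $E\subset\PP^2_\oo$ be the cubic $D=0$. By a \emph{point} of $E$ or of $\PP^1_\oo$ we mean a closed point, that is, a complex point with $v=v_0$.

The coordinate lines meet $E$ in six points. These are $X_1=(1:0:0)$ and $Y_1=(0:1:-1)$, and their cyclic shifts $X_2,X_3,Y_2,Y_3$. Let $E^\circ$ be the part of $E$ where $x_1x_2x_3\neq0$, and put $z_r=x_{r+1}/x_{r+2}$. Then $E^\circ$ is given by
\[z_1z_2z_3=1,\qquad(1+z_1)(1+z_2)(1+z_3)=\kappa.\]
Its coordinate ring is $R=\oo[z_1^{\pm1},z_2^{\pm1}]/(P(z_1,z_2))$, and $\mathfrak{S}_3$ acts on $R$ by permuting $z_1,z_2,z_3$. Let $\iota_r$ be the transposition that fixes $z_r$.

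The cubic $E$ is smooth over $\oo$. Indeed, each coordinate line meets it in three distinct points. At a singular point of $E^\circ$, the three numbers $z_r-1/z_r$ would be equal. This forces either $z_1=z_2=z_3$, and so $\kappa\in\{8,-1\}$, or some $z_r=-1$, and so $\kappa=0$. In particular $R$ is a domain. We also see that the $3$-cycles fix no point of $E^\circ$.

Projection from $X_r$ extends $z_r$ to a finite flat map $\pi_r:E\to\PP^1_\oo$ of degree $2$. The fibres of $\pi_1$ over $-1$, $0$ and $\infty$ are $\{X_1,Y_1\}$, $\{X_3,Y_2\}$ and $\{X_2,Y_3\}$. On $E^\circ$, the involution $\iota_r$ swaps the two sheets of $\pi_r$, so its fixed ring is $R_r=\oo[z_r^{\pm1},(1+z_r)^{-1}]$. The equations of $E^\circ$ show that, for every $r$,
\[J:=z_1+z_2+z_3=j(z_r),\qquad\text{where}\quad j(z)=z-1-\frac1z+\frac\kappa{1+z}.\]
The map $j:\PP^1_\oo\to\PP^1_\oo$ has degree $3$, with simple poles at $-1,0,\infty$. Hence $J=j\circ\pi_r:E\to\PP^1_\oo$ is finite and flat of degree $6$, and does not depend on $r$. Two of its fibres will need separate treatment. The fibre over $\infty$ consists of the $X_r$ and $Y_r$. The fibre over $y_*=1+v_0+1/v_0$ consists of the six distinct points where $(z_1,z_2,z_3)$ is a permutation of $(1,v_0,1/v_0)$.

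The off-diagonal entries of the adjugate of $M$ are $s(sq-x_r^2)$ in position $(r+1,r+2)$, where $q=x_1x_2+x_2x_3+x_3x_1$. If all three vanished at a point, then $x_1^2=x_2^2=x_3^2=sq$, which forces $s=1/3$ or $s=-1$. So $M$ has rank $2$ at every point of $E$. As usual for determinantal curves~\cite{Be}, the sheaf $\mathcal{L}$ defined by the exact sequence
\[0\longrightarrow\mathcal{O}_{\PP^2}(-1)^3\xrightarrow{\ M\ }\mathcal{O}_{\PP^2}^3\longrightarrow\mathcal{L}\longrightarrow0\]
is therefore a line bundle on $E$. It is generated by the sections $h_1,h_2,h_3$, whose values at a point span the kernel of $M$ there. The same sequence shows that $H^0(\mathcal{L}(n))=L_n$, that this module has rank $3|V_n|-3|V_{n-1}|=3(n+1)$, and that $H^1(\mathcal{L}(n))=0$.

On $E^\circ$, define sections of $\mathcal{L}(n)$ by
\[\phi_r=\frac{x_{r+2}^nh_r}{z_r(1+z_r)}.\]
The next claim is the source of the polynomials $Q_\xi$.

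\begin{claim}\label{claim:phi}
We have $f(z_r)\phi_r=g(z_{r+1})\phi_{r+1}$ for every $r$. The section $\phi_r$ vanishes at exactly one point of $E^\circ$, namely $(z_r,z_{r+1},z_{r+2})=(1,v_0,1/v_0)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:phi}]
By cyclic symmetry we may take $r=1$. The three relations $Mh=0$ add up to $x_1h_1+x_2h_2+x_3h_3=0$. Using this to eliminate $h_3$ from the first relation, we get
\[\beta h_1=s(x_2^2-x_3^2)h_2,\qquad\text{where}\quad\beta=x_1(x_3-sx_2)-sx_3(x_2+x_3).\]
Comparing the coefficients of $x_1^2$, $x_1$ and $1$ verifies the polynomial identity
\[s(x_2-x_3)(x_3-vx_2)x_1(x_1+x_3)+x_2(x_3-vx_1)\beta=sx_3D.\]
Multiply this by $h_1$, substitute for $\beta h_1$, and divide by $s(x_2-x_3)x_1x_3$. On $E^\circ$ we obtain
\[(1-vz_1)(1+z_2)\,x_1h_1=(v-z_2)(1+z_1)\,x_2h_2.\]
Since $x_3/x_1=z_2$ and $x_2/x_1=z_1z_2$, this says that $f(z_1)\phi_1=g(z_2)\phi_2$. In particular, $\phi_1$ vanishes at $(1,v_0,1/v_0)$.

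Conversely, suppose that $h_1$ vanishes at a point of $E^\circ$. The columns of the adjugate of $M$ lie in the kernel of $M$, so its first row vanishes, and $x_2^2=x_3^2=sq$. If $x_2=-x_3$, then $s=-1$, which is excluded. So $x_2=x_3$, and then $x_3=s(x_3+2x_1)$. This gives $z_1=1$ and $z_2=2s/(1-s)=v_0$.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

\textbf{III. Reflection in the three sides}

Sending a form of degree $n$ in $x_{r+1},x_{r+2}$ to its product with $h_r$ defines a map of sheaves $\mathcal{O}_{\PP^1}(n)\to\pi_{r*}\mathcal{L}(n)$. Push these three maps forward by $j$ and add them. This gives a map of vector bundles on $\PP^1_\oo$,
\[\Phi:\mathcal{E}=(j_*\mathcal{O}(n))^{\oplus3}\longrightarrow\mathcal{F}=J_*\mathcal{L}(n),\]
of ranks $9$ and $6$. It records the nine boundary conditions on an orbit of six waves. The module in~\eqref{eq:coker} is the cokernel of the induced map $H^0(\Phi)$ on global sections. We first compute the cokernel sheaf $\mathcal{C}$ of $\Phi$.

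Let
\[\mathcal{A}_\xi=R/(Q_\xi(z_1),Q_\xi(z_2))=(U_\xi\otimes_\oo U_\xi)/(P),\qquad\text{where}\quad U_\xi=\oo[z]/(Q_\xi).\]
Multiplication by $P$ on the free module $U_\xi\otimes U_\xi$ has determinant $\prod_{i,j}P(\alpha_i,\alpha_j)\neq0$, so $\mathcal{A}_\xi$ has finite dimension. For a representation of $\mathfrak{S}_3$, the superscript $\sgn$ denotes the subspace on which the group acts by the sign character.

\begin{claim}\label{claim:local}
The action of $\mathfrak{S}_3$ on $R$ descends to each $\mathcal{A}_\xi$. The sheaf $\mathcal{C}$ is supported at finitely many points, and
\[\dim H^0(\mathcal{C})=\sum_{\xi^3=1}\dim\mathcal{A}_\xi^{\sgn}.\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:local}]
We compute the stalk $\mathcal{C}_y$ at each point $y$ of $\PP^1_\oo$.

First let $y\in\{\infty,y_*\}$. The fibre of $\mathcal{F}$ at $y$ is a direct sum of six lines, one for each point of $J^{-1}(y)$. For each of the three fibres of $\pi_r$ inside $J^{-1}(y)$, the image of $\Phi$ contains the restriction of $x_{r+2}^nh_r$ to the two points of that fibre. We show that the image contains all six lines, so that $\mathcal{C}_y=0$ by Nakayama's lemma.

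Take $y=\infty$. The kernel of $M$ is spanned by $(1+s,s,s)$ at $Y_1$ and by $(1,1,0)$ at $X_3$. So $x_3^nh_1$ is non-zero at $Y_1$ and $X_3$, while it vanishes at $X_1$. The fibre $\{X_1,Y_1\}$ gives the line at $Y_1$, and by symmetry we get the lines at all $Y_r$. The fibre $\{X_3,Y_2\}$ then gives the line at $X_3$, and by symmetry we get the lines at all $X_r$.

Take $y=y_*$. Each fibre of $\pi_r$ consists of one even and one odd permutation of $(1,v_0,1/v_0)$. By Claim~\ref{claim:phi}, the three fibres $z_r=1$ give the lines at the three odd permutations. At each even permutation some $\phi_r$ is non-zero, which gives the other three lines.

The algebra $\mathcal{A}_\xi$ has no point over $y_*$ either. At such a point, $z_1$ or $z_2$ would equal $v_0^{\pm1}$, and neither number is a root of $Q_\xi$ because $v_0^2\neq1$.

Now let $y\notin\{\infty,y_*\}$. Localise all $\oo[J]$-modules at $y$, keeping the same notation. The elements $f(z_r)$ and $g(z_r)$ become units of $R_r$, and each $\phi_r$ generates $\mathcal{F}_y$ over $R$. Write $H_r=H(z_r)$. Multiplying the three identities in Claim~\ref{claim:phi} gives
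\begin{equation}\label{eq:HHH}
H_1H_2H_3=1.
\end{equation}
Identify $\mathcal{F}_y$ with $R$ using the generator $f(z_1)\phi_1$. By Claim~\ref{claim:phi}, the sections $\phi_1,\phi_2,\phi_3$ become $1/f(z_1)$, $1/g(z_2)$ and $H_1/f(z_3)$. The image of $\Phi$ is $\sum_rR_r\phi_r$, so
\[\mathcal{C}_y\cong R/(R_1+R_2+H_1R_3).\]
Let $\Alt=\sum_{w\in\mathfrak{S}_3}\sgn(w)w$. In the two-dimensional irreducible representation of $\mathfrak{S}_3$, the lines fixed by $\iota_1$ and $\iota_2$ are distinct. Hence $R_1+R_2$ is the sum of all irreducible subrepresentations of $R$ other than the sign, which is the kernel of $\Alt$. Therefore $\mathcal{C}_y\cong\Alt(R)/\Alt(H_1R_3)$. Since $\iota_3$ swaps $H_1$ and $H_2$, every $\psi\in R$ satisfies
\[\Alt\bigl((H_1-H_2)\psi\bigr)=\Alt\bigl(H_1(\psi+\iota_3\psi)\bigr).\]
Thus $\Alt(H_1R_3)=\Alt((H_1-H_2)R)=\Alt(\mathfrak{a})$, where $\mathfrak{a}$ is the $\mathfrak{S}_3$-stable ideal $(H_1-H_2,H_2-H_3)$. We conclude that
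\[\mathcal{C}_y\cong(R/\mathfrak{a})^{\sgn}.\]
By~\eqref{eq:HHH}, we have $H_1^3=1$ in $R/\mathfrak{a}$, so
\[R/\mathfrak{a}=\bigoplus_{\xi^3=1}R/(H_1-\xi,H_2-\xi,H_3-\xi).\]
Again by~\eqref{eq:HHH}, the generator $H_3-\xi$ is redundant. So the summand indexed by $\xi$ is the localisation of $\mathcal{A}_\xi$ at $y$. The finite-dimensional algebra $\mathcal{A}_\xi$ is the direct sum of these localisations, and summing over $y$ proves the claim.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

\textbf{IV. Completeness}

\begin{claim}\label{claim:global}
The cokernel of $H^0(\Phi)$ is isomorphic to $H^0(\mathcal{C})$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:global}]
Both $H^0(\mathcal{E})$ and $H^0(\mathcal{F})$ have rank $3(n+1)$, and $H^1(\mathcal{E})=H^1(\mathcal{F})=0$. The module $H^0(\mathcal{E})$ is free and the cokernel of $H^0(\Phi)$ has finite dimension by~\eqref{eq:coker}, so $H^0(\Phi)$ is injective.

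The cyclic shift of the indices of $x_r$ and $h_r$ preserves the relations $Mh=0$ and the function $J$. So it acts on $\mathcal{E}$ and $\mathcal{F}$ and commutes with $\Phi$. Its three eigenbundles in $\mathcal{E}$ have rank $3$. Those in $\mathcal{F}$ have rank $2$, since it permutes the six points over $\infty$ freely. By Claim~\ref{claim:local}, $\Phi$ is surjective away from finitely many points. Hence $\mathcal{K}=\ker\Phi$ is a direct sum of three sheaves of rank $1$. The kernel of a map of vector bundles on a regular scheme of dimension $2$ is locally free, and every line bundle on $\PP^1_\oo$ is some $\mathcal{O}(d)$. Thus
\[\mathcal{K}\cong\mathcal{O}(d_1)\oplus\mathcal{O}(d_2)\oplus\mathcal{O}(d_3).\]
Injectivity of $H^0(\Phi)$ gives $d_1,d_2,d_3\leq-1$. Over the fraction field of $\oo$, the map $\Phi$ is surjective, so comparing Euler characteristics gives $\sum_k(d_k+1)=0$. It follows that $\mathcal{K}\cong\mathcal{O}(-1)^3$, which has no cohomology.

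The image $\mathcal{I}$ of $\Phi$ therefore satisfies $H^0(\mathcal{I})\cong H^0(\mathcal{E})$ and $H^1(\mathcal{I})=0$. The claim now follows from the cohomology sequence of $0\to\mathcal{I}\to\mathcal{F}\to\mathcal{C}\to0$.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

\textbf{V. From triples to pairs}

Let $\nu_+$, $\nu_-$ and $\nu_2$ be the multiplicities in $\mathcal{A}_\xi$ of the trivial, sign and two-dimensional representations. A $3$-cycle fixes no point of $E^\circ$, so it permutes the local factors of $\mathcal{A}_\xi$ freely and has trace $0$. Hence $\nu_2=\nu_++\nu_-$.

The transposition $\iota_3$ acts on $\mathcal{A}_\xi=(U_\xi\otimes U_\xi)/(P)$ by swapping the two factors. Its eigenspaces for $-1$ and $+1$ are the cokernels of multiplication by $P$ on the alternating and on the symmetric tensors. Taking determinants, we get
\[\nu_++2\nu_-=\nu_-+\nu_2=\ord\prod_{i<j}P(\alpha_i,\alpha_j),\qquad2\nu_++\nu_-=\nu_++\nu_2=\ord\prod_{i\leq j}P(\alpha_i,\alpha_j).\]
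Twice the first equation minus the second gives $3\dim\mathcal{A}_\xi^{\sgn}=3\nu_-=\ord\Pi_\xi$. Together with~\eqref{eq:coker} and Claims~\ref{claim:local} and~\ref{claim:global}, this proves~\eqref{eq:goal}.

\medskip
\textbf{VI. The exceptional values}

Both $2^{-|V_n|}Z_n$ and $\Pi$ equal $1$ at $v=0$. So, by~\eqref{eq:goal}, there are integers $k_1,\ldots,k_4$ such that
\begin{equation}\label{eq:exp}
\bigl(2^{-|V_n|}Z_n(v)\bigr)^6=(1-v)^{k_1}(1+2v)^{k_2}(1+v/2)^{k_3}(1+v)^{k_4}\,\Pi.
\end{equation}
We find them from four limits. For real $v$ with $|v|<1$, the function $H$ is a Blaschke product of degree $n+3$. In that range, the roots of $Q_\xi$ are therefore simple and lie on the unit circle.

\emph{The limit $v\to1$.} Write $v=1-\varepsilon$ with $\varepsilon\downarrow0$, and $N=n+2$. At $v=1$ we have $Q_\xi=(z-1)(z^N-\xi)$, and the only zero of $P$ on the unit torus is $(1,1)$. Near this zero,
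\[P(e^{i\theta},e^{i\varphi})=\varepsilon^2+(1+o(1))(\theta^2+\theta\varphi+\varphi^2).\]
If $\xi\neq1$, then one root $\alpha=e^{i\theta}$ tends to $1$. From $Q_\xi(1)=\varepsilon(1+\xi)$ and $Q_\xi'(1)\to1-\xi$ we get $\theta^2\sim\varepsilon^2/3$, so $P(\alpha,\alpha)\sim2\varepsilon^2$. If $\xi=1$, then two roots $e^{\pm i\theta}$ tend to $1$. They satisfy $\cos\frac{(N+1)\theta}2=v\cos\frac{(N-1)\theta}2$, so $\theta^2\sim2\varepsilon/N$. They give one factor asymptotic to $\theta^2$ in the numerator, and two factors asymptotic to $3\theta^2$ in the denominator. In total, the factors of $\Pi$ that involve only roots tending to $1$ contribute
\begin{equation}\label{eq:crit}
(1+o(1))\,\frac N{72\,\varepsilon^5}.
\end{equation}
All other factors have positive limits, and $Z_n(1)>0$. Hence $k_1=5$.

\emph{The limit $v\to-1/2$.} At $v=-1/2$, we have $P(z,w)=|1+z+zw|^2/4$ on the unit torus, which vanishes only at $z=w=\omega^{\pm1}$. Also $H(\omega^{\pm1})=\omega^{\pm(n+1)}$, so each of $\omega^{\pm1}$ is a root of exactly one $Q_\xi$. As the roots are simple, exactly two factors of $\Pi$ vanish, and both are in the denominator. The roots are analytic in $v$, and $(\omega^{\pm1},\omega^{\pm1})$ are critical points of $P$ for all $v$. So each of the two factors is asymptotic to
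\begin{equation}\label{eq:ground}
P(\omega,\omega)=(1+2v)(1+v/2).
\end{equation}
The colouring $\sigma(p)=(-1)^{p_1}$ shows that $Z_n(-1/2)>0$. Hence $k_2=2$.

\emph{The limit $v\to0$.} A given face is monochromatic in a quarter of all colourings, so the left-hand side of~\eqref{eq:exp} has derivative $3n(n+1)/2$ at $0$. At $v=0$ the $\alpha_i$ are the roots of $z^{n+3}=-\xi$, so $\sum_i\alpha_i^k=0$ for $k=\pm1,\pm2$. The cosine terms of $P$ therefore cancel to first order, and $\Pi_\xi'(0)=\binom{n+3}2-(n+3)=n(n+3)/2$. Comparing derivatives in~\eqref{eq:exp} gives
\begin{equation}\label{eq:k1}
k_3/2+k_4=1-3n.
\end{equation}

\emph{The limit $v\to\infty$.} Now $n+1$ roots converge to the solutions of $z^{n+1}=-\xi$, none of which is $1$. Of the other two roots, $\alpha_+$ tends to $\infty$ and $\alpha_-$ tends to $0$. The equation $Q_\xi(z)=0$ reads $z-v=\xi(vz-1)z^{-n-2}$, and the reciprocals of the roots of $Q_\xi$ are the roots of $Q_{\bar\xi}$. Hence
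\[\alpha_+-v\sim\xi(v^2-1)v^{-n-2},\qquad\alpha_-^{-1}-v\sim\bar\xi(v^2-1)v^{-n-2}.\]
We have $P(1/z,1/w)=P(z,w)$ and
\begin{equation}\label{eq:Pv}
P(v,w)=-\frac{v(1+v)}2\cdot\frac{(w-1)(w-1/v)}w.
\end{equation}
In particular, $P(z,1/w)$ vanishes at $z=w=v$, where both its partial derivatives equal $-(v^2-1)/(2v)$. It follows that
\begin{equation}\label{eq:out}
P(\alpha_+,\alpha_-)\sim-(\operatorname{Re}\xi)\,\frac{(v^2-1)^2}{v^{n+3}},\qquad P(\alpha_\pm,\alpha_\pm)\sim-\frac{(v^2-1)^2}{2v}.
\end{equation}
If $\alpha,\alpha'$ are among the other $n+1$ roots, then $P(\alpha,\alpha')\sim v^2$ and $P(\alpha_\pm,\alpha)\sim v^2(1-\alpha^{\pm1})/2$. So $\Pi_\xi$ has degree
\[2\Bigl(\binom{n+3}2-1\Bigr)+(1-n)-2(n+1)-6=n^2+2n-3.\]
As $Z_n$ has degree $n(n+1)/2$, comparing degrees in~\eqref{eq:exp} gives $k_3+k_4=2-3n$. With~\eqref{eq:k1}, this yields $k_3=2$ and $k_4=-3n$, and the theorem follows.
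\end{proof}

\section{The critical point, free energies and ground states}\label{sec:cons}
We now deduce Theorem~\ref{thm:cons} and Corollary~\ref{cor:ground}, keeping the notation of Step VI. For~\ref{c2} we need two classical facts about Dedekind's function $\eta(\tau)=e^{\pi i\tau/12}\prod_{k\geq1}(1-e^{2\pi ik\tau})$. The second is a case of the Chowla--Selberg formula~\cite{SC}.

\begin{lemma}\label{lemma:eta}
We have $|\eta(-1/\tau)|=|\tau|^{1/2}|\eta(\tau)|$, and $|\eta(\omega)|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
In~\ref{c1} and~\ref{c2}, the function $P$ is taken at $v=1$.

\ref{c1}: Let
\[Y=\prod_{\xi^3=1}\frac{\prod_{\{z,w\}}P(z,w)}{\prod_{z\neq1}P(z,z)},\]
where $z$ and $w$ run over the solutions of $z^N=\xi$, and the pairs are unordered and have $z\neq w$. Let $v\to1$ in $\Pi$. The factors not accounted for in~\eqref{eq:crit} converge to those of $Y$, except that for $\xi=1$ each pair $\{1,w\}$ occurs twice. Since $P(1,w)=|1-w|^2$, the extra copies contribute $N^2$. So $(1-v)^5\Pi\to N^3Y/72$ times the contribution of the pairs formed by the root tending to $1$ and a root of $z^N=\xi$ when $\xi\neq1$, which are not among the factors of $Y$. These pairs contribute $|1-\xi|^2=3$ for each of the two values of $\xi$. Hence $(1-v)^5\Pi\to N^3Y/8$, and Theorem~\ref{thm:main} gives
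\[\bigl(2^{-|V_n|}Z_n(1)\bigr)^6=\frac{81}4\cdot2^{-3(n+1)}N^3Y.\]

If $z^N=w^N=\xi$, then also $(zw)^{-N}=\xi$, and $P(z,w)$ depends only on the multiset $\{z,w,1/(zw)\}$. Each multiset with three distinct elements arises from three pairs. Every remaining pair is $\{z,z^{-2}\}$ for a unique $z$ with $z^3\neq1$, and it cancels the factor $P(z,z)$ in the denominator. What is left of the denominator is $P(\omega,\omega)P(\omega^2,\omega^2)=81/4$.

The sets of three distinct numbers with product $1$ and equal $N$-th powers can be written uniquely as $\{e^{2\pi i\theta_r}\}$, where $\theta_1>\theta_2>\theta_3>\theta_1-1$ and $\theta_1+\theta_2+\theta_3=0$. Here $\theta_1-\theta_2=a/N$ and $\theta_2-\theta_3=b/N$ for integers $a,b\geq1$ with $a+b<N$, so
\[(\theta_1,\theta_2,\theta_3)=\frac1{3N}(2a+b,\;b-a,\;-a-2b).\]
There are $n(n+1)/2$ such sets. Let $D_N$ be the product of $2P$ over them, which is the product in~\ref{c1}. Taking cube roots, and using $|V_n|=n(n+1)/2+n+1=N(N-1)/2$, we get $Z_n(1)^2=N2^{|V_n|}D_N$.

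\ref{c2}: Let $S_N$ be the product of $2P(z,w)$ over all ordered pairs $(z,w)\neq(1,1)$ with $z^{3N}=1$ and $w^N=z^N$. Let $\Theta_N$ be the product of $2P(z,z)$ over all $z\neq1$ with $z^{3N}=1$. Sorting the triples $(z,w,1/(zw))$ by their number of distinct entries, and using $2P(\omega,\omega)=9$, gives
\[S_N=D_N^6\,(\Theta_N/81)^3\cdot81.\]
Since $2P(e^{i\theta},e^{i\theta})=(2-2\cos\theta)(4+2\cos\theta)$, we have $\Theta_N\sim(3N)^2(2+\sqrt3)^{3N}/6$.

To estimate $S_N$, put
\[\Lambda(\theta)=3-\cos\theta+\sqrt{(1-\cos\theta)(7-\cos\theta)},\qquad\rho(\theta)=2\cos(\theta/2)/\Lambda(\theta).\]
For $|\theta|\leq\pi$ and $|w|=1$ we have $2P(e^{i\theta},w)=\Lambda(\theta)\,|1-\rho(\theta)e^{i\theta/2}w|^2$ and $0\leq\rho(\theta)\leq1$. In particular, $\log\Lambda$ has mean $m$. Let $\theta_k=2\pi k/(3N)\in(-\pi,\pi]$. For $z=e^{i\theta_k}$, the product over $w$ in $S_N$ equals $\Lambda(\theta_k)^N(1-(-1)^k\rho(\theta_k)^N)^2$ if $k\neq0$, and $\Lambda(0)^NN^2/2$ if $k=0$.

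The function $\log\Lambda$ is smooth on $[0,2\pi]$, with derivatives $\sqrt3/2$ and $-\sqrt3/2$ at the two ends. The Euler--Maclaurin formula gives
\[N\sum_k\log\Lambda(\theta_k)=3N^2m-\frac\pi{6\sqrt3}+o(1).\]
Also $\rho(\theta_k)^N\to e^{-\pi|k|/\sqrt3}$ for fixed $k$, and $\rho(\theta_k)^N\leq e^{-c|k|}$ for an absolute constant $c>0$. By dominated convergence,
\[S_N\sim\frac{N^2}2e^{3N^2m}|\eta(\tau)|^4,\qquad\tau=\frac12+\frac i{2\sqrt3}=-\frac1{\omega-1}.\]
By Lemma~\ref{lemma:eta}, $|\eta(\tau)|^4=3|\eta(\omega)|^4$. Therefore
\[D_N^6=3^8S_N/\Theta_N^3\sim4\cdot3^6\,|\eta(\omega)|^4\,N^{-4}e^{3N^2m}(2+\sqrt3)^{-9N}.\]
Substituting this into~\ref{c1} proves~\ref{c2} with $C=2^{1/6}3^{1/2}|\eta(\omega)|^{1/3}$, which is the stated constant by Lemma~\ref{lemma:eta}.

\ref{c3}: On the unit torus, $P\geq\min\{(1-v)^2,(1+2v)(1+v/2)\}>0$. Choose a closed annulus $\Omega$ around the unit circle so thin that $\log P$ is analytic on $\Omega^2$ and $(z-v)(1-vz)$ has no zero in $\Omega$. As $n\to\infty$, the function $H$ is exponentially large on the outer circle of $\Omega$ and exponentially small on the inner one. So, for every $\psi$ that is analytic on $\Omega$,
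\[\sum_{\alpha_i\in\Omega}\psi(\alpha_i)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{\psi H'}{H-\xi}\,\mathrm{d}z=\frac1{2\pi i}\oint_{|z|=1}\frac{\psi H'}H\,\mathrm{d}z+O\bigl(e^{-cn}\max_\Omega|\psi|\bigr).\]
The last integral is $\int\psi\,\mathrm{d}\mu$, because
\begin{equation}\label{eq:logder}
\frac{zH'(z)}{H(z)}=n+2+\frac{1-v^2}{|1-vz|^2}\qquad\text{for }|z|=1.
\end{equation}
Apply this in each variable, and write $\sum_{i<j}-\sum_{i=j}=\frac12\sum_{i,j}-\frac32\sum_{i=j}$. After decreasing $c$, the factors that involve only roots in $\Omega$ contribute
\[\frac32\iint\log P(z,w)\,\mathrm{d}\mu(z)\,\mathrm{d}\mu(w)-\frac92\int\log P(z,z)\,\mathrm{d}\mu(z)+O(e^{-cn})\]
to $\log|\Pi|$. If $v<1$, then all roots lie in $\Omega$, and~\ref{c3} follows from Theorem~\ref{thm:main}.

Suppose that $v>1$, and write $\simeq$ for equality up to a factor $1+O(e^{-cn})$. By Rouch\'e's theorem, for large $n$ exactly two roots $\alpha_\pm$ lie outside $\Omega$, one on each side. The equation $z-v=\xi(vz-1)z^{-n-2}$ shows as before that $\alpha_+-v\simeq\xi(v^2-1)v^{-n-2}$, and likewise for $\alpha_-^{-1}$. So~\eqref{eq:out} holds with $\simeq$ in place of $\sim$. The polynomial $Q^\circ=Q_\xi/((z-\alpha_+)(z-\alpha_-))$ satisfies
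\[|Q^\circ(0)|\simeq1,\qquad|Q^\circ(1)|\simeq\frac{|1+\xi|\,v}{v-1},\qquad|Q^\circ(1/v)|\simeq\frac{|Q_\xi'(1/v)|}{v-1/v}\simeq\frac{v^2}{v^2-1}.\]
We have $H(1)=-1$, and $H'=O(n)$ within distance $1/n$ of $1$. So the roots in $\Omega$ stay at distance at least $c/n$ from $1$, and we may replace $\alpha_+$ by $v$ in $P(\alpha_+,\alpha_i)$. Then~\eqref{eq:Pv} gives
\[\prod_{\alpha_i\in\Omega}|P(\alpha_+,\alpha_i)|\simeq\Bigl(\frac{v(1+v)}2\Bigr)^{n+1}\frac{|1+\xi|\,v^3}{(v-1)^2(v+1)}.\]
Taking reciprocals of all the roots shows that the same holds for $\alpha_-$. Now multiply over $\xi$, using $\prod_\xi|1+\xi|^2=4$ and $\prod_\xi|\operatorname{Re}\xi|=1/4$. The factors of $|\Pi|$ that involve $\alpha_\pm$ contribute
\[\simeq2^{-6n}v^{3n+21}(1+v)^{6n-6}(v-1)^{-18}.\]
Together with the prefactor in Theorem~\ref{thm:main}, this gives the stated value of $C_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ground}]
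Let $v\to-1/2$ in Theorem~\ref{thm:main}. By~\eqref{eq:ground}, the factor $(1+2v)^2(1+v/2)^2$ cancels the two vanishing factors in the denominator. Every other factor tends to $|1+\alpha_i+\alpha_i\alpha_j|^2/4$, and there are $3n(n+3)/2+2$ more of these in the numerator than in the denominator. Hence
\[Z_n(-1/2)^6=3^5\,2^{3n-3}(X/X')^2.\]
Here $X=\prod_\xi\prod_{i<j}|1+\alpha_i+\alpha_i\alpha_j|$, and $X'$ is the product of $|1+\alpha+\alpha^2|=|\alpha-\omega||\alpha-\omega^2|$ over the roots $\alpha\neq\omega,\omega^2$ of the monic real polynomial $Q=\prod_\xi Q_\xi=f^3(1-H^3)$. Thus $X'=|Q'(\omega)|^2/3$. We have $|f(\omega)|=\sqrt3/2$, and $|H'(\omega)|=n+3$ by~\eqref{eq:logder}. So $|Q'(\omega)|=9\sqrt3(n+3)/8$ and $X'=81(n+3)^2/64$. Taking sixth roots gives the formula.
\end{proof}

\end{document}
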